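\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title[The Chow ring of $\Mcal_6$ away from $2$, $3$ and $5$]{The Chow ring of the stack of smooth curves of genus six away from $2$, $3$ and $5$}
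\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give generators and relations for the Chow ring of the stack $\Mcal_6$ with coefficients in $\ZZ[1/30]$. We deduce them by showing that the torsion of this ring is detected by seven curves with an automorphism of order $7$ or $13$.
\end{abstract}

\maketitle

\section*{Introduction}

The computation of the Chow ring of $\Mcal_g$ goes back to Mumford \cite{Mum}. With \emph{rational} coefficients it has been carried out for $g\le 9$. Genus six is due to Penev and Vakil \cite{PV}, and the next three cases to Canning and Larson \cite{CL24}.

Rational coefficients discard most of the \emph{integral} Chow ring of Edidin and Graham \cite{EG}, which has torsion in arbitrarily high degree. Much less is known about this ring. Vistoli computed it for $\Mcal_2$ \cite{Vis}, and it is known for the hyperelliptic loci $\Hcal_g$ \cite{EF, DL}. Di Lorenzo, Fulghesu and Vistoli computed it for $\Mcal_3\smallsetminus\Hcal_3$ \cite{DFV}, and pointed out the main obstacle to going further: the rings of the strata do not determine the ring of their union. Pernice then treated $\ov{\Mcal}_3$ with $2$ and $3$ inverted \cite{Per}, and Bishop has recently treated $\Mcal_3$ over $\ZZ$ \cite{Bis}. For general $g$, Bishop and Zeng have found the order of $\lambda_g$ \cite{BZ}.

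This paper deals with genus six, the first genus in which the general canonical curve is not a complete intersection. There are four strata to patch. We work over $\mathbb C$, we set $\Lambda=\ZZ[1/30]$, and we write $A^*$ for Chow rings \emph{with coefficients in $\Lambda$}.

\begin{maintheorem}\label{mt1}
Let $\lambda$ be the first Chern class of the Hodge bundle, let $\eta=[\Hcal_6]$, and set
\[ x=16\kappa_2-127\lambda^2,\qquad y=14(4\kappa_3-15\lambda^3). \]
Then $A^*(\Mcal_6)$ is the quotient of $\Lambda[\lambda,x,y,\eta]$ by the ideal generated by
\begin{gather*}
7\lambda x,\qquad 13y,\qquad xy,\qquad 7(x^2-143\lambda^4),\qquad 7(32\eta-45\lambda^4-4\lambda y),\\
13\lambda\eta,\qquad 13\lambda(x-2\lambda^2)(x+\lambda^2),\qquad 7\lambda(y-3\lambda^3)(y-5\lambda^3),\qquad 13\eta(\eta-x^2).
\end{gather*}
\end{maintheorem}

This is not the full integral ring: we do not determine the torsion at $2$, $3$ and $5$ (see Remark \ref{rmk.small}).

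The presentation follows from a structural statement. A curve of genus six with an action of $\mu_p$, where $p=7$ or $13$, defines a homomorphism $A^*(\Mcal_6)\to A^*(B\mu_p)/p=\FF_p[t]$. In Section \ref{sec.cyclic} we choose four such curves with $p=7$ and three with $p=13$.

\begin{maintheorem}\label{mt2}
The $\Lambda$-algebra $A^*(\Mcal_6)$ is generated by $\kappa_1,\dots,\kappa_4$, and the homomorphism
\[ \rho\colon A^*(\Mcal_6)\longrightarrow \bigl(A^*(\Mcal_6)\otimes\QQ\bigr)\times\FF_7[t]^4\times\FF_{13}[t]^3 \]
is injective. The groups in degrees $0,\dots,4$ are
\[ \Lambda,\qquad \Lambda,\qquad \Lambda^2,\qquad \Lambda\oplus\ZZ/91,\qquad \Lambda\oplus(\ZZ/7)^3\oplus\ZZ/13. \]
For $i\ge5$ we have $A^i(\Mcal_6)\simeq(\ZZ/7)^{m_i}\oplus(\ZZ/13)^{n_i}$, where
\[ m_i=\begin{cases}4&\text{if } 2\mid i,\\ 2&\text{otherwise,}\end{cases}\qquad
n_i=\begin{cases}3&\text{if } 3\mid i,\\ 2&\text{otherwise.}\end{cases} \]
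\end{maintheorem}

The patching is done by counting. For each stratum we prove only an upper bound on its Chow groups, so we never need to classify singular curves as in \cite{DFV}. In degrees $i\ge 5$ the product of these bounds equals a lower bound given by the seven curves. In degrees $3$ and $4$ the excision sequences are not short exact, and we obtain the missing relations from pencils of degree two and three.

\subsection*{Description of contents}
Section \ref{sec.prelim} fixes the notation and the stratification. Section \ref{sec.cyclic} contains the lower bounds. In Section \ref{sec.pencils} we find relations of degree $3$ and $4$ that hold on all of $\Mcal_6$. The upper bounds are proved in Section \ref{sec.special} for the three special strata, and in Section \ref{sec.general} for the open one. In Section \ref{sec.final} we compare the bounds and prove both Main Theorems.

\section{The stack of curves of genus six}\label{sec.prelim}

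\subsection{Tautological classes}
Write $\Mcal=\Mcal_6$. Let $\pi\colon\Ccal\to\Mcal$ be the universal curve and $\omega$ its relative canonical bundle. Set $\psi=c_1(\omega)$ and $\kappa_r=\pi_*\psi^{r+1}$, so that $\kappa_{-1}=0$ and $\kappa_0=10$. Set $E=\pi_*\omega$, $E_2=\pi_*\omega^{2}$, $\lambda_i=c_i(E)$ and $\lambda=\lambda_1$. We denote by $s_r$ the sum of the $r$-th powers of the Chern roots of a bundle.

Consider a projective morphism of relative dimension one between smooth quasi-projective varieties. Pappas \cite{Pap} proved that the codimension $i$ part of the Grothendieck--Riemann--Roch formula holds integrally after multiplication by $\prod_p p^{\lfloor (i+1)/(p-1)\rfloor}$. For $i\le4$ this number is a unit in $\Lambda$. Applying the theorem to the approximations of \cite{EG}, we may use Riemann--Roch for families of curves in $A^i$ for $i\le 4$. The computation of \cite{Mum} then gives
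\begin{gather}
\kappa_1=12\lambda,\quad s_2(E)=s_4(E)=0,\quad s_3(E)=-\frac{\kappa_3}{120},\quad s_r(E_2)=s_r(E)+\kappa_r\ \ (1\le r\le4),\label{eq.grr}\\
c(E^\vee)=1-\lambda+\frac{\lambda^2}{2}-\Bigl(\frac{\lambda^3}{6}-\frac{\kappa_3}{360}\Bigr)+\Bigl(\frac{\lambda^4}{24}-\frac{\lambda\kappa_3}{360}\Bigr)+\cdots.\label{eq.hodge}
\end{gather}
Let $R^*\subset A^*(\Mcal)$ be the $\Lambda$-subalgebra generated by $\lambda,\kappa_2,\kappa_3,\kappa_4$. We set
\[ x=16\kappa_2-127\lambda^2,\qquad \eps=4\kappa_3-15\lambda^3,\qquad y=14\eps. \]

\begin{theorem}[Faber \cite{Fab}]\label{thm.faber}
In $A^*(\Mcal)\otimes\QQ$ we have $\lambda^4\ne0$ and
\[ \lambda\kappa_2=\tfrac{127}{16}\lambda^3,\qquad \kappa_3=\tfrac{15}{4}\lambda^3,\qquad \kappa_2^2=\tfrac{1017}{16}\lambda^4,\qquad \kappa_4=\tfrac{45}{32}\lambda^4. \]
\end{theorem}

Hence rationally $\eps=0$, $\lambda x=0$ and $x^2=143\lambda^4$. In particular $\lambda^2$ and $\kappa_2$ are independent.

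\subsection{Stratification}
Let $\Hcal$, $\Qcal$ and $\Tcal$ be the loci of hyperelliptic curves, of smooth plane quintics, and of non-hyperelliptic trigonal curves. They have codimensions $4$, $3$ and $2$. The last two are disjoint and closed in $\Mcal\smallsetminus\Hcal$. A curve in $\Qcal$ has a unique $g^2_5$, and a curve in $\Tcal$ has a unique $g^1_3$. The complement $\Ucal$ of the three loci consists of the curves of Clifford index two. Excision gives the following.

\begin{lemma}\label{lem.excision}
The group $A^i(\Mcal)$ has a filtration whose graded pieces are quotients of $A^i(\Ucal)$, $A^{i-2}(\Tcal)$, $A^{i-3}(\Qcal)$ and $A^{i-4}(\Hcal)$.
\end{lemma}

\section{Curves with an automorphism of order $7$ or $13$}\label{sec.cyclic}

Let $(p,n)$ be $(7,4)$ or $(13,3)$, and let $w_1,\dots,w_n\in\FF_p^*$ satisfy $\sum w_j^{-1}=0$. Choose integers $a_j\equiv w_j^{-1}$ and distinct complex numbers $e_j$. The smooth model of
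\[ v^p=\prod_{j=1}^n(u-e_j)^{a_j} \]
has genus $(p-1)(n-2)/2=6$. The group $\mu_p$ acts on it with $n$ fixed points, and the weights on their cotangent lines are the $w_j$. The following is the Chow version of a formula of Kawazumi and Uemura \cite{KU}.

\begin{lemma}
The image of $\kappa_r$ in $\FF_p[t]$ is $-\sum_j w_j^r\,t^r$.
\end{lemma}

\begin{proof}
The action is free away from the fixed points $q_j$, so $t$ is nilpotent there. After reducing modulo $p$ and inverting $t$, the equivariant fundamental class is therefore a combination of the $[q_j]$. Restriction to $q_j$ shows that the coefficient of $[q_j]$ is $(-w_jt)^{-1}$. Now multiply by $\psi^{r+1}$ and push forward.
\end{proof}

Here are our seven curves. The table lists the coefficient of the appropriate power of $t$. The column for $\eta$ is obtained from formula \eqref{eq.eta1} below, and is used only in the proof of Main Theorem \ref{mt1}.
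\begin{equation}\label{eq.table}
\begin{array}{c|c|c|rrrr|rrrr}
 & p & (w_j) & \lambda&\kappa_2&\kappa_3&\kappa_4 & x&\eps&y&\eta\\ \hline
C_1&7&(4,4,2,6)&1&5&5&3&2&5&0&0\\
C_2&7&(6,6,6,5)&1&0&4&2&-1&1&0&0\\
C_3&7&(1,-1,2,-2)&0&4&0&1&1&0&0&0\\
C_4&7&(1,-1,1,-1)&0&3&0&3&-1&0&0&1\\ \hline
C_5&13&(5,5,4)&1&-1&-2&2&0&3&3&3\\
C_6&13&(12,6,9)&1&-1&5&7&0&5&5&0\\
C_7&13&(1,3,9)&0&0&-3&0&0&1&1&0
\end{array}
\end{equation}
Up to a common factor, the exponents $a_j$ of $C_3$ are $(2,-2,1,-1)$. With these exponents the function $v$ has degree three, so $C_3$ lies in $\Tcal$.

\begin{propos}\label{prop.lower}
For $i\ge5$ the image of $R^i$ in $\FF_7^4\times\FF_{13}^3$ has order at least $7^{m_i}13^{n_i}$. Moreover, restriction to $C_3$ and $C_4$ induces a surjection $R^4/\lambda R^3\to\FF_7^2$.
\end{propos}

\begin{proof}
The classes $\lambda^i$ and $\lambda^{i-2}\kappa_2$ are independent on the pair $C_1,C_2$ and vanish on $C_3,C_4$. The ratio $\kappa_4/\kappa_2^2$ equals $4$ on $C_3$ and $5$ on $C_4$. So for even $i\geq 4$ the classes $\kappa_2^{i/2}$ and $\kappa_2^{i/2-2}\kappa_4$ are independent on $C_3,C_4$.

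Likewise $\lambda^i$ and $\lambda^{i-3}\kappa_3$ are independent on $C_5,C_6$ and vanish on $C_7$. If $3\mid i$, the class $\kappa_3^{i/3}$ is nonzero on $C_7$.
\end{proof}

\section{Relations coming from pencils}\label{sec.pencils}

Degeneracy loci on powers of the universal curve were used to produce rational relations by Mumford \cite{Mum} and Faber \cite{Fab}. We use the same idea, keeping track of denominators.

\subsection{Geometric identities}
Let $\pi_d\colon\Ccal^d\to\Mcal$ be the $d$-th fibre power, with cotangent classes $\psi_i$ and diagonals $\Delta_{ij}$. Set
\[ \Psi=\sum_i\psi_i,\qquad \Delta=\sum_{i<j}\Delta_{ij},\qquad N=4\Psi-5\Delta. \]
Let $B_d$ be the bundle on $\Ccal^d$ with fibre $H^0(\Ocal_D(D))$, where $D$ is the sum of the $d$ points. Adding one point at a time gives
\[ c(B_d)=\prod_{i=1}^d\Bigl(1-\psi_i+\sum_{j<i}\Delta_{ij}\Bigr). \]
The coboundary map $B_d\to E^\vee$ has kernel $H^0(\Ocal(D))/\mathbb C$ at $D$. Put $\gamma_k=c_k(E^\vee-B_d)$.

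\begin{lemma}\label{lem.pencils}
The following identities hold in $A^*(\Mcal)$:
\begin{align*}
\pi_{2*}\gamma_5&=0, & \pi_{2*}(\gamma_5\Psi)&=20\eta, & \pi_{2*}(\gamma_5\Delta)&=14\eta,\\
\pi_{3*}(\gamma_4N^2)&=0, & \pi_{3*}(\gamma_6N)&=0, & \pi_{3*}(\gamma_4\Psi)&=60[\ov\Tcal].
\end{align*}
\end{lemma}

\begin{proof}
Let $d\in\{2,3\}$. The stack $\Gcal^1_d$ of genus six curves with a pencil of degree $d$ is proper over $\Mcal$ and smooth of dimension $7+2d$ \cite[Ch.~XXI]{ACG}. We have $\Gcal^1_2=\Hcal$, while $\Gcal^1_3$ maps birationally onto $\ov\Tcal$. Let $q\colon\Pcal\to\Gcal^1_d$ be the family of rational curves that parametrizes the members of the pencils.

In the bundle $\PP(B_d)$ of lines, let $Z$ be the zero scheme of $\Ocal(-1)\to E^\vee$. It parametrizes an ordered divisor together with a pencil containing it. Thus $Z\to\Pcal$ is finite and flat of degree $d!$, and $Z$ has the expected codimension $6$. Setting $h=c_1(\Ocal(1))$, the pushforward of $h^j[Z]$ to $\Ccal^d$ is $\gamma_{7-d+j}$. On $Z$ the bundle $\Ocal(-1)$ is the tangent line to the pencil, so $h$ is the pullback of $c_1(\omega_q)$.

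The classes $\Psi$ and $2\Delta$ come from the relative symmetric power, where they are the classes of the norm of $\omega$ and of the discriminant. On a pencil they have degrees $10$ and $10+2d$, the latter by the Riemann--Hurwitz formula. Together with $q_*1=0$, this proves the first row and the last identity.

For $d=3$ the class $N$ has degree $40-40=0$ on the fibres of $q$, so it comes from $\Gcal^1_3$. The two remaining identities follow from the projection formula, because $q_*1=0$ and, by Riemann--Roch, $q_*c_1(\omega_q)^2=0$.
\end{proof}

\subsection{Computing the pushforwards}
A monomial in the $\psi_i$ and $\Delta_{ij}$ on $\Ccal^b$ determines a graph on $b$ vertices, with one edge for each diagonal factor. Suppose that the graph is connected, has $e$ edges, and that the monomial has degree $r+b$. The self-intersection formula shows that its pushforward to $\Mcal$ is
\begin{equation}\label{eq.connected}
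(-1)^{e-b+1}\kappa_r.
\end{equation}
For an arbitrary monomial we get the product over the connected components.

\begin{lemma}\label{lem.classes}
The classes $[\ov\Tcal]$, $[\ov\Qcal]$ and $\eta$ lie in $R^*$.
\end{lemma}

\begin{proof}
By \eqref{eq.hodge} and \eqref{eq.connected}, a pushforward of a polynomial in the $\lambda_i,\psi_i,\Delta_{ij}$ lies in $R^*$ whenever it has degree at most $4$. So Lemma \ref{lem.pencils} takes care of $[\ov\Tcal]$ and $\eta$.

For $[\ov\Qcal]$ we may remove $\Hcal$, which has codimension $4$. Every $g^2_5$ on a non-hyperelliptic curve of genus six is an embedding. Hence the stack of such series is the smooth stack of plane quintics.

Let $Y\subset\Ccal^5$ be the scheme where $B_5\to E^\vee$ has rank at most $3$. By \cite[Ch.~IV, \S3]{ACGH}, it is finite and flat of degree $5!$ over the family of planes $|g^2_5|$. In particular it has the expected codimension $6$, and Porteous' formula expresses $[Y]$ as a polynomial in the $\gamma_k$. Finally, $\pi_{5*}([Y]\Psi^2)=5!\cdot10^2\,[\ov\Qcal]$, and the coefficient is a unit.
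\end{proof}

To make Lemma \ref{lem.pencils} explicit we use generating series, following Pandharipande and Pixton \cite{PP}. Fix $L=\alpha\Psi-\beta\Delta$, and regard $e^{sL}/c(B_d)$ as a formal series in the $\psi_i$ and $\Delta_{ij}$, modulo $s^3$. If we partition the points into blocks and set to zero the diagonals that join different blocks, this series becomes the product of the corresponding series for the blocks. So its connected part is given by inclusion--exclusion.

Under the substitution $\psi_i=z$, $\Delta_{ij}=-z$ the series becomes
\[ f_d=\exp\Bigl(\bigl(\alpha d+\beta\tbinom d2\bigr)sz\Bigr)\prod_{i=1}^d\frac1{1-iz}. \]
Let braces denote the linear substitution $z^r\mapsto\kappa_r$, and put
\[ K_1=\Bigl\{\frac{f_1}{z}\Bigr\},\qquad K_2=-\Bigl\{\frac{f_2-f_1^2}{z^2}\Bigr\},\qquad K_3=\Bigl\{\frac{f_3-3f_1f_2+2f_1^3}{z^3}\Bigr\}. \]
By \eqref{eq.connected},
\begin{equation}\label{eq.series}
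\pi_{2*}\frac{e^{sL}}{c(B_2)}=K_1^2+K_2,\qquad \pi_{3*}\frac{e^{sL}}{c(B_3)}=K_1^3+3K_1K_2+K_3.
\end{equation}

\begin{propos}\label{prop.relations}
The following statements hold.
\begin{enumerate}
\item We have $91\eps=0$ and $\lambda x=13\eps$.
\item The hyperelliptic class satisfies
\begin{align}
10\eta&=-37\kappa_4+\kappa_2^2+\tfrac{1817}{60}\lambda\kappa_3-\tfrac{39}{2}\lambda^2\kappa_2+\tfrac{175}{4}\lambda^4,\label{eq.eta1}\\
14\eta&=63\kappa_4-\tfrac{617}{20}\lambda\kappa_3+\tfrac{15}{2}\lambda^2\kappa_2-\tfrac{51}{4}\lambda^4.\label{eq.eta2}
\end{align}
In particular $\kappa_4$ is a polynomial in $\lambda,\kappa_2,\kappa_3,\eta$.
\item The group $R^4/\lambda R^3$ has order at most $49$.
\end{enumerate}
\end{propos}

\begin{proof}
We evaluate at $s=0$, and primes denote derivatives with respect to $s$. For any $L$ we have
\begin{align*}
K_1&=10+12\lambda+\kappa_2+\kappa_3+\kappa_4+\cdots,\\
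K_2&=-(40+132\lambda+26\kappa_2+57\kappa_3+120\kappa_4+\cdots).
\end{align*}
For $L=\Psi$ we have $K_1'=K_1$ and
\[ K_2'=-2(10+48\lambda+11\kappa_2+26\kappa_3+57\kappa_4+\cdots). \]
For $L=N$ the exponential factors of $f_1,f_2,f_3$ are $e^{4sz},e^{13sz},e^{27sz}$. Then $K_1'=4K_1$, $K_1''=16(K_1-10)$, and
\begin{align*}
K_2'&=-(230+804\lambda+163\kappa_2+363\kappa_3+771\kappa_4+\cdots),\\
K_2''&=-(1050+4548\lambda+991\kappa_2+2279\kappa_3+\cdots),\\
K_3'&=2580+16128\lambda+5580\kappa_2+20466\kappa_3+69750\kappa_4+\cdots,\\
K_3''&=17700+124992\lambda+45948\kappa_2+174330\kappa_3+\cdots.
\end{align*}
Substituting in \eqref{eq.series} and in its derivatives, we obtain
\begin{align*}
\pi_{2*}\frac1{c(B_2)}&=60+108\lambda+(144\lambda^2-6\kappa_2)+(24\lambda\kappa_2-37\kappa_3)+\cdots,\\
\pi_{2*}\frac{\Psi/2}{c(B_2)}&=90+192\lambda+(144\lambda^2+9\kappa_2)+(24\lambda\kappa_2-6\kappa_3)\\
&\qquad+(\kappa_2^2+24\lambda\kappa_3-37\kappa_4)+\cdots,\\
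\pi_{3*}\frac{N^2}{c(B_3)}&=27000+71712\lambda+(81648\lambda^2+108\kappa_2)\\
&\qquad+(248832\lambda^3-44712\lambda\kappa_2+41850\kappa_3)+\cdots,\\
\pi_{3*}\frac{N}{c(B_3)}&\equiv2880+5166\kappa_3+(34650\kappa_4-441\kappa_2^2)+\cdots\pmod\lambda.
\end{align*}
We now multiply these four series by \eqref{eq.hodge} and apply Lemma \ref{lem.pencils}.

(1) In degree $3$, the first and third series give, up to units,
\[ 600\lambda^3-180\lambda\kappa_2+221\kappa_3=0,\qquad 13236\lambda^3-2988\lambda\kappa_2+2795\kappa_3=0. \]
These equations read $45\lambda x=221\eps$ and $747\lambda x=2795\eps$. Since
\[ 747\cdot221-45\cdot2795=2^4\cdot3^3\cdot91, \]
we get $91\eps=0$. Since $221\equiv45\cdot13$ modulo $91$, we then get $\lambda x=13\eps$.

(2) The second series gives \eqref{eq.eta1}. On the diagonal we have $c(B_2)=(1-\psi)(1-2\psi)$, which yields Mumford's formula
\[ 14\eta=63\kappa_4-31\lambda_1\kappa_3+15\lambda_2\kappa_2-7\lambda_3\kappa_1+30\lambda_4. \]
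This is \eqref{eq.eta2}. The last assertion holds because $37$ and $63$ are coprime.

(3) The quotient is generated by $\kappa_2^2$ and $\kappa_4$. Eliminating $\eta$ from \eqref{eq.eta1} and \eqref{eq.eta2} gives the relation $14(\kappa_2^2-82\kappa_4)$. The fourth series gives the relation $63(7\kappa_2^2-550\kappa_4)$. Their determinant is $14\cdot63\cdot24$, which is $49$ times a unit.
\end{proof}

\section{Special curves}\label{sec.special}

We will use twice the following standard fact. The Chow ring of the gerbe of $n$-th roots of a line bundle $M$ on $X$ is $A^*(X)[t]/(nt-c_1(M))$. If $n$ is a unit in $\Lambda$, this is $A^*(X)$.

\subsection{Hyperelliptic curves}
For even $g$, Edidin and Fulghesu \cite{EF} proved that the integral Chow ring of $\Hcal_g$ is
\[ \ZZ[c_1,c_2]/\bigl(2(2g+1)c_1,\ g(g-1)c_1^2-4g(g+1)c_2\bigr). \]
For $g=6$ the relations are $26c_1$ and $30c_1^2-168c_2$. At the prime $13$ the second relation eliminates $c_2$. At every other prime $p\geq 7$ the first one eliminates $c_1$. This gives the following.

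\begin{propos}\label{prop.hyp}
For $j>0$ the group $A^j(\Hcal)$ has order $13$ if $j$ is odd, and $7\cdot13$ if $j$ is even.
\end{propos}

\subsection{Plane quintics}

\begin{propos}\label{prop.quintic}
The ring $A^*(\Qcal)$ is a quotient of $\Lambda[c_3]/(13c_3)$, where $c_3$ has degree $3$.
\end{propos}

\begin{proof}
The universal plane over $\Qcal$ carries line bundles of relative degrees $3$ and $5$, so it is the projectivization of a vector bundle. The equation of the universal curve takes values in a line bundle on $\Qcal$. The gerbe of its fifth roots is the quotient by $\GL_3$ of the space of smooth quintic forms. We may replace $\Qcal$ by this quotient, whose Chow ring is generated by the Chern classes $c_i$ of the bundle $V$ of linear forms.

On the universal plane, the hyperplane class $h$ satisfies $\sum(-1)^ic_ih^{3-i}=0$. As in \cite{FV}, the gradient of the equation is a nowhere vanishing section of $V\otimes\Ocal(4)$, so $\sum c_i(4h)^{3-i}=0$. Subtract $64$ times the first equation from the second, and take the coefficients of $h^2$, $h$ and $1$. We find $5c_1=15c_2=65c_3=0$.
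\end{proof}

\subsection{Trigonal curves}
The method here is that used by Bolognesi and Vistoli \cite{BV} for Picard groups, and by Canning and Larson \cite{CL22} for rational Chow rings.

\begin{propos}\label{prop.trig}
The group $A^1(\Tcal)$ is generated by $\lambda$, and $A^2(\Tcal)$ is generated by $\lambda^2$ and $\kappa_2$. For $j\ge3$ the order of $A^j(\Tcal)$ divides $7\cdot13$ if $j$ is odd, and $7^2\cdot13$ if $j$ is even.
\end{propos}

\begin{proof}
Let $f\colon\Ccal\to\Pcal$ be the universal triple cover, where $q\colon\Pcal\to\Tcal$ is a family of conics. Let $\Tcal'\to\Tcal$ be the gerbe of liftings of its structure group to $\mathrm{SL}_2$, and let $\Pcal'$ be the pullback of $\Pcal$. Then $\Pcal'\to\Pcal$ is the gerbe of square roots of $\omega_q$, so $A^*(\Pcal')=A^*(\Pcal)$. The rings $A^*(\Tcal)$ and $A^*(\Tcal')$ are both identified with the image of the projector $u\mapsto-\frac12q^*q_*(c_1(\omega_q)u)$. Hence we may work over $\Tcal'$.

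Now $\Pcal'$ is the projectivization of a bundle $A$ of rank two with trivial determinant. Set $\xi=c_1(\Ocal(1))$ and $c=c_2(A)$, so that $\xi^2=-c$. Let $\Ecal=(f_*\Ocal/\Ocal)^\vee(-2)$, and write
\[ c_1(\Ecal)=4\xi+a,\qquad c_2(\Ecal)=b'\xi+b. \]

\emph{Generators.} By Maroni's bound, $\Ecal$ has splitting type $(2,2)$ or $(1,3)$ on each fibre. So it has a canonical resolution
\[ 0\to K\otimes\Ocal(-1)\to B\otimes\Ocal\to\Ecal(-1)\to0, \]
where $K=q_*\Ecal(-2)$ and $B=q_*\Ecal(-1)$ have ranks $2$ and $4$. Thus the stack of such pairs $(A,\Ecal)$ is open in a vector bundle over $B(\mathrm{SL}_2\times\GL_2\times\GL_4)$.

By Miranda's description of triple covers \cite{Mir}, the curve is given by a section of $\Sym^3\Ecal\otimes\det\Ecal^\vee\otimes\Ocal(2)$. This bundle has no higher cohomology on the fibres, so $\Tcal'$ is open in a vector bundle over the stack of pairs. Therefore $A^*(\Tcal)$ is generated by $c$ and by the Chern classes of $K$ and $B$. These have degree at most $4$, so by Riemann--Roch they are polynomials in $a,b',b,c$.

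\emph{Relations.} Let $S$ be the bundle of rank one quotients of $\Ecal$. Its hyperplane class $\zeta$ satisfies $\zeta^2=c_1(\Ecal)\zeta-c_2(\Ecal)$. The universal curve has class $3\zeta-2\xi-a$ in $S$, and $\zeta$ restricts to $\psi$ on it. The cotangent bundle of $S\to\Tcal'$ has Chern roots $-2\xi$ and $-2\zeta+4\xi+a$.

The curves are smooth, so the first jet of their equation vanishes nowhere. Taking the top Chern class of the jet bundle, we get
\begin{align*}
0&=(3\zeta-2\xi-a)(3\zeta-4\xi-a)(\zeta+2\xi)\\
&=(42a-9b')\,\xi\zeta+(4a^2-116c-9b)\,\zeta\\
&\qquad+(2a^2-3ab'-16c-36b)\,\xi+\bigl((36b'-12a)c-3ab\bigr).
\end{align*}
Each of the four coefficients is zero. The first two eliminate $b'$ and $b$. Up to units, the other two become
\begin{equation}\label{eq.trig}
7(16c-a^2)=0,\qquad a(146c-a^2)=0.
\end{equation}
Pushing forward $\zeta^2(3\zeta-2\xi-a)$ gives $\kappa_1=18a-3b'=4a$. Hence $a=3\lambda$, which settles degree $1$.

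In degree $2$, the quotient $A^2(\Tcal)/\Lambda\lambda^2$ is generated by $c$ and killed by $7$. On the trigonal curve $C_3$ we have $\lambda=0$ and $\kappa_2\ne0$. So $\kappa_2$ generates this quotient.

For $j\geq 3$ we localize at a prime $p$. If $p\ne7$, then \eqref{eq.trig} gives $c=a^2/16$ and $13a^3=0$. If $p=7$, it gives $ac=a^3/146$, then $7a^3=0$, and then $7c^2=0$. In this case $A^j(\Tcal)$ is killed by $7$, and it is generated by $a^j$ together with $c^{j/2}$ when $j$ is even.
\end{proof}

\section{Curves of Clifford index two}\label{sec.general}

Let $I=\ker(\Sym^2E\to E_2)$ be the bundle on $\Ucal$ of quadrics containing the canonical curve. It has rank $6$.

\begin{lemma}\label{lem.gm}
The ring $A^*(\Ucal)$ is generated by the classes $\lambda_i$ and $c_i(I)$.
\end{lemma}

\begin{proof}
We use Mukai's description of these curves \cite{Muk} in the form given by Debarre and Kuznetsov, which includes the bielliptic curves. A \emph{Gushel--Mukai datum} consists of
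\begin{itemize}
\item vector spaces $W$, $V_5\subset V_6$ and $L$, of dimensions $6$, $5$, $6$ and $1$, with an isomorphism $\det V_5\simeq L^{2}$;
\item a linear map $\mu\colon L\otimes W\to\bigwedge^2V_5$;
\item a linear map $V_6\to\Sym^2W^\vee$ that sends each $v\in V_5$ to the quadric $w\mapsto v\wedge\mu(w)\wedge\mu(w)$.
\end{itemize}
Consider the data for which the six quadrics cut out a smooth curve in $\PP(W)$. By \cite[Theorems 2.9 and 2.16]{DK}, their groupoid is equivalent to the groupoid of curves in $\Ucal$ together with a line bundle isomorphic to the canonical one.

The stack $\mathcal Y$ of these data thus maps to $\Ucal\times B\mathbb G_m$ by an equivalence on complex points. Both stacks are smooth and connected, so the map is an isomorphism by Zariski's main theorem.

By construction, $\mathcal Y$ is obtained from the classifying stack of $(W,V_5\subset V_6,L)$ by taking a $\mathbb G_m$-torsor, a vector bundle, an affine bundle and an open substack. So $A^*(\mathcal Y)$ is generated by the Chern classes of $W$ and $V_6$ and by divisor classes. Restrict to the section $\Ucal\to\mathcal Y$ given by $\omega$, on which $W=E^\vee$ and $V_6=I$. It remains to note that $\lambda$ generates the Picard group of $\Mcal$ \cite{AC}.
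\end{proof}

By Petri's theorem, the curves in $\Ucal$ are cut out by quadrics. So $\pi^*I$ surjects onto the conormal bundle of the canonical embedding twisted by $\omega^2$. The kernel $F$ has rank two, and its class in the Grothendieck group is
\begin{equation}\label{eq.F}
[F]=[I]-[E\otimes\omega]+[\omega^2]+[\omega^3].
\end{equation}

\begin{lemma}\label{lem.high}
The ring $A^*(\Ucal)$ is generated by $\lambda$, $\kappa_2$ and $\kappa_3$.
\end{lemma}

\begin{proof}
Call a class \emph{decomposable} if it is a sum of products of classes of positive degree. On the universal curve over $\Ucal$, let $J$ be the ideal generated by the pullbacks of the classes of degree $1,\dots,4$. By the projection formula, $\pi_*$ sends elements of $J$ of degree at least $6$ to decomposable classes.

In degrees at most $4$, formula \eqref{eq.F} gives
\[ c(F)\equiv\frac{(1+2\psi)(1+3\psi)}{(1+\psi)^6}=1-\psi-3\psi^2+13\psi^3-28\psi^4+\cdots\pmod J. \]
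Since $c_3(F)=c_4(F)=0$ and $\gcd(13,28)=1$, we have $\psi^4\in J$. So $\kappa_5$ and $\kappa_6$ are decomposable.

The canonical series has no base points, so $\sum(-1)^i\lambda_i\psi^{6-i}=0$. Pushing forward this relation and its product with $\psi$, we see that $\kappa_5-10\lambda_5$ and $\kappa_6+10\lambda_6$ are decomposable. Hence so are $\lambda_5$ and $\lambda_6$, and their pullbacks lie in $J$.

Now $c_5(F)=0$ shows that $\pi^*c_5(I)\in J$, and then $c_6(F)=0$ shows that $\pi^*c_6(I)\in J$. Therefore $10c_i(I)=\pi_*(\psi\cdot\pi^*c_i(I))$ is decomposable for $i=5,6$.

By \eqref{eq.grr}, the remaining generators of Lemma \ref{lem.gm} are polynomials in $\lambda,\kappa_2,\kappa_3,\kappa_4$. Since $\eta$ vanishes on $\Ucal$, Proposition \ref{prop.relations}(2) eliminates $\kappa_4$.
\end{proof}

\begin{propos}\label{prop.general}
The ring $A^*(\Ucal)$ is a quotient of $\Lambda[\lambda]/(7\lambda^3)$.
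\end{propos}

\begin{proof}
By \eqref{eq.grr}, the first three power sums of $\Sym^2E$ are $7\lambda$, $\lambda^2$ and $10s_3(E)$. So \eqref{eq.F} gives
\begin{gather*}
s_1(F)=-7\lambda-\psi,\qquad s_2(F)=\lambda^2-\kappa_2-2\lambda\psi+7\psi^2,\\
s_3(F)=-\tfrac{16}{15}\kappa_3-3\lambda\psi^2+29\psi^3.
\end{gather*}
The vanishing of $6c_3(F)=s_1^3-3s_1s_2+2s_3$ reads
\[ 78\psi^3+114\lambda\psi^2-(186\lambda^2+3\kappa_2)\psi-\tfrac{32}{15}\kappa_3-21\lambda\kappa_2-322\lambda^3=0. \]
Pushing forward this relation and its product with $\psi$, we get
\[ 4\kappa_2=41\lambda^2,\qquad 170\kappa_3=396\lambda\kappa_2+16356\lambda^3. \]
Hence $x=37\lambda^2$, and $A^*(\Ucal)$ is generated by $\lambda$ and $\eps$. Together with Proposition \ref{prop.relations}(1), we have
\[ 17\eps=7911\lambda^3,\qquad 13\eps=37\lambda^3,\qquad 91\eps=0. \]

Localize at a prime $p$. If $p\ne7,13$, then $\eps=0$, and so $\lambda^3=0$ because $\gcd(37,7911)=1$. If $p=13$, the last two equations give $\lambda^3=0$, and the first then gives $\eps=0$. If $p=7$, then $\eps$ is a unit times $\lambda^3$, and $7\lambda^3=0$.
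\end{proof}

\section{The Chow ring of $\Mcal_6$}\label{sec.final}

We abbreviate $A^i=A^i(\Mcal)$.

\begin{proof}[Proof of Main Theorem \ref{mt2}]
\emph{Degrees $i\ge5$.} By Propositions \ref{prop.hyp}, \ref{prop.quintic}, \ref{prop.trig} and \ref{prop.general}, the four groups of Lemma \ref{lem.excision} are finite, and only the primes $7$ and $13$ divide their orders. The exponents of these primes are bounded as follows.
\[
\begin{array}{c|cccc}
 & A^i(\Ucal)&A^{i-2}(\Tcal)&A^{i-3}(\Qcal)&A^{i-4}(\Hcal)\\ \hline
7,\ i\text{ odd}&1&1&0&0\\
7,\ i\text{ even}&1&2&0&1\\
13,\ 3\nmid i&0&1&0&1\\
13,\ 3\mid i&0&1&1&1
\end{array}
\]
So $A^i$ has order at most $7^{m_i}13^{n_i}$. By Proposition \ref{prop.lower}, the image of its subgroup $R^i$ in $\FF_7^4\times\FF_{13}^3$ has at least this order. Hence $A^i=R^i$, the map $\rho$ is injective on $A^i$, and $A^i$ has the stated form.

\emph{Degrees $i\le4$.} The same four Propositions show that the groups of Lemma \ref{lem.excision} are generated by restrictions of classes in $R^*$. By Lemma \ref{lem.classes} and the projection formula, $A^i=R^i$.

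For $i\le2$, the monomials that generate $R^i$ are independent by Theorem \ref{thm.faber}.

By Proposition \ref{prop.relations}(1), the group $A^3$ is generated by $\lambda^3$ and $\eps$, and $91\eps=0$. The classes $\eps$ and $\lambda\eps$ are nonzero on both $C_1$ and $C_5$, while $\lambda^3$ and $\lambda^4$ are nonzero rationally. So $A^3$ and $\lambda A^3$ are both isomorphic to $\Lambda\oplus\ZZ/91$, and $\rho$ is injective on each of them.

By Propositions \ref{prop.lower} and \ref{prop.relations}(3), restriction to $C_3$ and $C_4$ gives an isomorphism $A^4/\lambda A^3\simeq\FF_7^2$. Hence $\rho$ is injective on $A^4$. By Theorem \ref{thm.faber}, the class $\lambda^4$ generates $A^4$ modulo torsion. The torsion subgroup therefore has order $91\cdot49$. It embeds in $\FF_7^4\times\FF_{13}^3$, so it is $(\ZZ/7)^3\oplus\ZZ/13$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt1}]
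We have $\eps=14\eps-13\eps=y-\lambda x$. So by Proposition \ref{prop.relations}(2), the classes $\lambda,x,y,\eta$ generate $R^*=A^*$.

Rationally we have $y=\lambda x=0$ and $x^2=143\lambda^4$, and \eqref{eq.eta2} gives $32\eta=45\lambda^4$. All classes of degree at least $5$ are torsion. These facts and table \eqref{eq.table} show that $\rho$ kills the nine polynomials of the statement. By Main Theorem \ref{mt2} they vanish in $A^*$.

Let $P^*$ be the ring that they define. To see that the surjection $P^*\to A^*$ is an isomorphism, we localize at a prime $p\geq 7$. It is enough to check that $P^i$ is a quotient of the group given in Main Theorem \ref{mt2}, since a surjective endomorphism of a finitely generated module is injective. This is clear for $i\le2$.

If $p\ne7,13$, the relations eliminate $y$ and $\eta$. They give $\lambda x=0$, $x^2=143\lambda^4$ and $\lambda^5=0$. So $P^3$ and $P^4$ are cyclic, and $P^i=0$ for $i\ge5$.

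If $p=13$, the relations eliminate $\eta$. They give $\lambda x=xy=0$, $x^2=143\lambda^4$ and $13y=13\lambda^5=0$. They also express $\lambda y^2$ in terms of $\lambda^4y$ and $\lambda^7$. So for $i\ge3$ the group $P^i$ is generated by $\lambda^i$ and $\lambda^{i-3}y$, together with $y^{i/3}$ when $3\mid i$. All these generators except $\lambda^3$ and $\lambda^4$ are killed by $13$.

If $p=7$, then $y=0$. In degree $3$ we have the generator $\lambda^3$ and the class $\lambda x$, which is killed by $7$. In degree $4$ we have the generator $\lambda^4$ and the three classes
\[ \lambda^2x,\qquad x^2-143\lambda^4,\qquad 32\eta-45\lambda^4, \]
which are killed by $7$. The relations $\lambda\eta=0$, $\lambda x^2=\lambda^3x+2\lambda^5$ and $\eta^2=x^2\eta$ show that for $i\ge5$ the group $P^i$ is generated by $\lambda^i$ and $\lambda^{i-2}x$, together with $x^{i/2}$ and $x^{i/2-2}\eta$ when $i$ is even. These are killed by $7$, because $7\lambda x=0$ implies $7\lambda^5=7x^3=7x\eta=0$.
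\end{proof}

\begin{corol}
The pushforward $A^*(\Hcal_6)\to A^{*+4}(\Mcal_6)$ is injective. So is the cycle class map $A^*(\Mcal_6)\to H^{2*}(\Mcal_6,\Lambda)$.
\end{corol}

\begin{proof}
In positive degree, the first assertion holds because the bound on the order of $A^i$ is attained for $i\ge5$. In degree zero it holds because $\eta$ is not torsion.

The class $\lambda^4$ is nonzero in rational cohomology: it pairs nontrivially with $\lambda_5\lambda_6$, which vanishes on the boundary of $\ov\Mcal_6$ \cite{Fab}. Every nonzero ideal of $A^*\otimes\QQ$ contains $\lambda^4$, so the rational cycle class map is injective. The other components of $\rho$ factor through cohomology, because $A^*(B\mu_p)=H^{2*}(B\mu_p,\Lambda)$.
\end{proof}

\begin{rmk}
The curves $C_1,\dots,C_7$ have rational quotients, so they carry no invariant differentials, and $\lambda_6$ is nonzero on each of them. Hence every positive power of $\lambda_6$ has order $91$ in $A^*(\Mcal_6)$. This agrees with its integral order $32760=2^3\cdot3^2\cdot5\cdot91$, found in \cite{BZ}.
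\end{rmk}

\begin{rmk}\label{rmk.small}
We used the invertibility of $30$ in the Riemann--Roch formula, and whenever we divided by $2g-2=10$ or by $d!$. The shape of the answer must also change at the three missing primes. For instance, the Fermat quintic has an action of $(\ZZ/5)^2$, whereas our lower bounds use only cyclic groups.
\end{rmk}

\end{document}
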